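\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cycles}{\mathcal{C}}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\set}[2]{\left\{ {#1} \, : \, {#2} \right\}}
\newcommand{\symdiff}{\mathbin{\Delta}}
\DeclareMathOperator{\lattice}{Lat}
\DeclareMathOperator{\linhull}{Lin.Hull}

\begin{document}

\title{A Short Construction of Cycle Bases for the\\ Cycle Lattice of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Averkov, Chavez, De Loera and Gillespie proved that the fundamental cycles of any spanning tree of a graph extend, in quadratic time, to a basis of the integer lattice spanned by all cycles, with each added cycle using just two edges outside the tree.  We give a short proof of this theorem and of their determinant formula.  It rests on one observation: among three fundamental cycles with a common edge, one contains the intersection of the other two.  The argument applies directly to every connected graph, describes the basis explicitly, and can be carried out in time linear in the size of the input and output.
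\end{abstract}

\section{Introduction}
\label{sec:introduction}

A spanning set of a vector space always contains a basis, but a generating set of a lattice need not.  When a lattice is generated by combinatorial objects, one may therefore ask whether some of these objects form a basis, and how quickly they can be found.  This paper concerns the case of the cycles of an undirected graph.

Throughout, $G = (V,E)$ is a connected graph with $n$ vertices and $m \geq 1$ edges, possibly with loops and parallel edges.  A \emph{cycle} is the edge set of a connected 2-regular subgraph, and $\cycles(G)$ is the set of all cycles.  The indicator vectors $\chi_C \in \Z^E$ of the cycles generate the \emph{cycle lattice} $\lattice(\cycles(G))$.  Given a spanning tree $T \subseteq E$ and an edge $e \notin T$, the \emph{fundamental cycle} $C_e$ is the only cycle in $T \cup \{e\}$.  In the terminology of \cite{ACDG}, a \emph{lattice cycle basis} is a set of cycles whose indicator vectors are a basis of the cycle lattice.  It is \emph{semi-fundamental} for $T$ if it includes every fundamental cycle, and each remaining member is the symmetric difference of two fundamental cycles that share an edge.

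The existence of lattice cycle bases goes back to Galluccio and Loebl \cite{GL}; see also the survey \cite{LM}.  Lov\'asz and Seress \cite{LS} studied the corresponding lattices for binary matroids.  Fleiner, Hochst\"attler, Laurent and Loebl \cite{FHLL} showed that in a binary matroid with no dual Fano minor, and hence in a graph, the fundamental circuits of any base extend to a lattice basis made of cycles.  Averkov, Chavez, De Loera and Gillespie \cite{ACDG} gave two constructions for graphs that run in time $O(mn)$, one from a spanning tree and one from a sequence of topological extensions.

\subsection*{Our Contributions}

We give one short argument for the main structural theorem and the main algorithmic theorem of \cite{ACDG}, which are Theorems~1 and~2 of that paper.  We do not revisit its results on topological extensions.

\begin{theorem}
  \label{thm:simple-basis}
  If $G$ is 3-edge-connected, then for each spanning tree $T$ the vectors $\chi_{C_e}$ for $e \in E \setminus T$ and $2\chi_{\{t\}}$ for $t \in T$ form a basis of $\lattice(\cycles(G))$, and $\det \lattice(\cycles(G)) = 2^{n-1}$.
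\end{theorem}

\begin{theorem}
  \label{thm:semi-fund-basis}
  For every connected graph $G$ and every spanning tree $T$ of $G$, there is a lattice cycle basis that is semi-fundamental for $T$, and one can be found in time $O(mn)$.
\end{theorem}

In \cite{ACDG}, Theorem~\ref{thm:simple-basis} is proved first, using Menger's theorem and a formula for the determinant or the dimension.  For Theorem~\ref{thm:semi-fund-basis}, an exchange procedure finds two fundamental cycles with exactly one common edge.  That edge is contracted and the process repeats, with intermediate pairs saved to meet the time bound.  A general graph is first reduced to 3-edge-connected pieces, whose bases are then lifted back.

None of these steps is needed here, because we do not ask two fundamental cycles to meet in a single edge.  For a tree edge $t$, we consider the intersection $Q_t$ of \emph{all} fundamental cycles through $t$.  The distinct sets $Q_t$ form a triangular system by their definition, and Lemma~\ref{lem:three-cycles} shows that two cycles suffice to cut out each of them.  The resulting rule treats each tree edge separately:
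\begin{quote}
  \emph{For each edge on at least two fundamental cycles, take two of these with the fewest common edges, and add their symmetric difference to the list of fundamental cycles.  Among edges lying on exactly the same fundamental cycles, use only one.}
\end{quote}

Several ingredients come from earlier work.  Identity~\eqref{eq:symdiff} is the device used in \cite{ACDG} to pass between cycles and doubled intersections, and the parity step~\eqref{eq:parity} is a form of the second proof of \cite[Prop.~3.4]{ACDG}.  Grouping edges by their fundamental cycles is how series classes are computed in \cite[Lem.~2.5]{ACDG}.  Lemma~\ref{lem:three-cycles} is an elementary Helly-type property of paths in a tree, of the kind studied by Golumbic and Jamison \cite{GJ}.  The configuration it excludes is the standard matrix of the dual Fano matroid; as we recall it, the proof in \cite{FHLL} excludes this same configuration to find two fundamental circuits with one common element, and then proceeds by induction.  What we add is the use of the sets $Q_t$ in place of the induction on minors, and the algorithm that results.

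Section~\ref{sec:preliminaries} fixes notation.  Section~\ref{sec:cycle-lattice} proves both theorems.  Section~\ref{sec:applications}, on which the proofs do not depend, records a sharper time bound and applications to linear hulls and to matroids.

\section{Preliminaries}
\label{sec:preliminaries}

Fix a spanning tree $T$ of $G$ and put $N = E \setminus T$.  The \defn{signature} of an edge $x \in E$ is
\[
  S(x) = \set{e \in N}{x \in C_e}.
\]
For $e \in N$ we have $S(e) = \{e\}$, so an edge on two distinct fundamental cycles belongs to $T$.  For $t \in T$, call the two components of the forest $T \setminus \{t\}$ the \defn{sides} of $t$.  Then $S(t) \cup \{t\}$ is the cut formed by the edges joining the two sides.  We need two standard facts.

\begin{lemma}
  \label{lem:standard}
  \leavevmode
  \begin{enumerate}
    \item[(a)] Every cycle $C$ is the symmetric difference of the cycles $C_e$ with $e \in C \cap N$.
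    \item[(b)] Let $t \in T$, and let $e = ab$ and $f = a'b'$ be distinct edges of $S(t)$, with $a$ and $a'$ on the same side of $t$.  Then $C_e \symdiff C_f$ is a cycle, made up of $e$, $f$ and the paths of $T$ from $a$ to $a'$ and from $b$ to $b'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The symmetric difference of $C$ and all the cycles $C_e$ in (a) lies in $T$ and has even degree at every vertex, so it is empty.  The two paths in (b) lie on different sides of $t$, so together with $e$ and $f$ they form a cycle.  By (a), this cycle is $C_e \symdiff C_f$.
\end{proof}

Running times refer to the usual random access model, with $G$ given by adjacency lists and each cycle returned as a list of edges.

\section{The Cycle Lattice and Its Bases}
\label{sec:cycle-lattice}

\subsection{Intersections of Fundamental Cycles}

\begin{lemma}
  \label{lem:three-cycles}
  Among three distinct fundamental cycles through an edge $t \in T$, one contains the intersection of the other two.
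\end{lemma}

\begin{proof}
  Let $P_1, P_2, P_3$ be the paths in which the three cycles meet $T$.  If the claim fails, then for each $i$ there is an edge $x_i$ that lies on the other two paths but not on $P_i$.  The edges $t, x_1, x_2, x_3$ are distinct, and two of the $x_i$, say $x_1$ and $x_2$, are on the same side of $t$.  The path $P_3$ contains $t$, $x_1$ and $x_2$, and by symmetry we may assume that it visits them in this order.  Now $P_1$ contains $t$ and $x_2$, and paths in a tree are unique, so $P_1$ contains $x_1$.  This is a contradiction.
\end{proof}

For an edge $t$ with $|S(t)| \geq 2$, define
\begin{equation}
  \label{eq:Q}
  Q_t = \bigcap_{e \in S(t)} C_e = \set{x \in E}{S(x) \supseteq S(t)}.
\end{equation}
As long as three or more cycles remain in this intersection, Lemma~\ref{lem:three-cycles} lets us discard one without changing the result.  Hence there are distinct $e_t, f_t \in S(t)$ with
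\begin{equation}
  \label{eq:pair}
  Q_t = C_{e_t} \cap C_{f_t}.
\end{equation}
Since every pair of fundamental cycles through $t$ contains $Q_t$ in its intersection, the pairs satisfying \eqref{eq:pair} are exactly those with the fewest common edges.  Fix any such pair.  By Lemma~\ref{lem:standard}(b), the set $D_t = C_{e_t} \symdiff C_{f_t}$ is a cycle, and
\begin{equation}
  \label{eq:symdiff}
  \chi_{D_t} = \chi_{C_{e_t}} + \chi_{C_{f_t}} - 2\chi_{Q_t}.
\end{equation}

\subsection{Lattice Structure and an Explicit Basis}

Form $R \subseteq T$ by picking one edge for each signature of size at least two that occurs in $G$.  Let $F$ be the lattice generated by the fundamental cycles, and let
\[
  W = \set{w \in \Z^E}{w_x \text{ depends only on } S(x), \text{ and } w_x = 0 \text{ if } |S(x)| \leq 1}.
\]

\begin{proposition}
  \label{prop:basis}
  We have $\lattice(\cycles(G)) = F \oplus 2W$, and
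  \[
    \basis = \set{C_e}{e \in N} \cup \set{D_t}{t \in R}
  \]
  is a lattice cycle basis, semi-fundamental for $T$.
\end{proposition}

\begin{proof}
  Restriction to the coordinates in $R$ identifies $W$ with $\Z^R$.  For $t \in R$, equation~\eqref{eq:Q} shows that $\chi_{Q_t} \in W$, that $t \in Q_t$, and that every other edge of $Q_t \cap R$ has a strictly larger signature than $t$.  So if $R$ is ordered by signature size, the restrictions of the vectors $\chi_{Q_t}$ form a triangular matrix with unit diagonal.  These vectors are therefore a basis of $W$.

  On the coordinates in $N$, the vectors $\chi_{C_e}$ restrict to the standard basis, while $W$ vanishes.  Hence the sum $F + 2W$ is direct, and the vectors $\chi_{C_e}$ and $2\chi_{Q_t}$ together are a basis of it.  By \eqref{eq:symdiff}, so are the indicator vectors of the cycles in $\basis$.

  It remains to show that $F \oplus 2W$ contains $\chi_C$ for every cycle $C$.  An edge $x$ lies on exactly $|S(x) \cap C|$ of the cycles $C_e$ with $e \in C \cap N$.  By Lemma~\ref{lem:standard}(a), it lies on $C$ precisely when this number is odd.  Thus
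  \begin{equation}
    \label{eq:parity}
    \chi_C = \sum_{e \in C \cap N} \chi_{C_e} - 2w,
    \qquad \text{where } w_x = \left\lfloor \frac{|S(x) \cap C|}{2} \right\rfloor,
  \end{equation}
  and this formula for $w$ shows that $w \in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple-basis}]
  Every nonempty cut of $G$ has at least three edges.  For $t \in T$, the set $S(t) \cup \{t\}$ is a cut, so $|S(t)| \geq 2$.  If distinct edges $s, t \in T$ had the same signature, then $\{s,t\}$ would be a symmetric difference of two cuts, and so itself a cut, which is impossible.  Hence $W$ consists of all integer vectors supported on $T$, and Proposition~\ref{prop:basis} gives the stated basis.  With $T$ listed before $N$, its matrix is triangular, with $n-1$ diagonal entries equal to $2$ and the rest equal to $1$.
\end{proof}

\begin{example}
  In $K_4$, let $T$ be the path with edges $r = 12$, $s = 23$, $t = 34$, and put $e = 13$, $f = 24$, $g = 14$.  The signatures of $r$, $s$, $t$ are $\{e,g\}$, $\{e,f,g\}$, $\{f,g\}$, so
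  \[
    Q_r = \{r,s\} = C_e \cap C_g, \qquad Q_s = \{s\} = C_e \cap C_f, \qquad Q_t = \{s,t\} = C_f \cap C_g.
  \]
  The basis consists of the fundamental cycles $123$, $234$, $1234$ and the cycles $134$, $1243$, $124$.
\end{example}

\subsection{Computing the Basis}

The algorithm is the discarding procedure that led to \eqref{eq:pair}.  We only have to check that each discard takes constant time.

\begin{proof}[Proof of Theorem~\ref{thm:semi-fund-basis}]
  We compute the basis $\basis$ of Proposition~\ref{prop:basis}.  List each fundamental cycle in time $O(n)$, and store the signatures of the tree edges as the rows of a $T \times N$ matrix of zeros and ones.  A radix sort brings equal rows together and yields $R$ in time $O(mn)$.  Also tabulate the distances $d(u,v)$ in $T$ by one search from each vertex.  This takes time $O(n^2)$, which is $O(mn)$ because $n \leq m+1$.

  Fix $t = uv \in R$.  A vertex $a$ is on the side of $u$ exactly when $d(a,u) < d(a,v)$.  For $e = ab$ and $f = a'b'$ as in Lemma~\ref{lem:standard}(b), that lemma gives the familiar formula for the overlap of two tree paths,
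  \[
    2\,|C_e \cap C_f| = |C_e| + |C_f| - |C_e \symdiff C_f| = d(a,b) + d(a',b') - d(a,a') - d(b,b'),
  \]
  so $|C_e \cap C_f|$ is available in constant time.  Start with the list $S(t)$.  While it has at least three members, take any three, keep two whose cycles have the fewest common edges, and discard the third.  By Lemma~\ref{lem:three-cycles}, the two cycles kept have the same intersection as all three.  So after $O(m)$ steps of constant time we are left with a pair satisfying \eqref{eq:pair}, and $D_t$ can be listed in time $O(n)$.  As $|R| < n$, the total time is $O(mn)$.
\end{proof}

\section{Applications}
\label{sec:applications}

With two standard tools, the same algorithm runs in time proportional to the size of its input and output.  First, nonempty strings of total length $\ell$ over $\{1, \ldots, m\}$ can be sorted lexicographically in time $O(m + \ell)$ \cite[Sec.~3.2]{AHU}.  Second, after $O(n)$ preprocessing of a rooted tree on $n$ vertices, the nearest common ancestor of any two vertices can be found in constant time \cite{HT}.

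\begin{corollary}
  The basis $\basis$ can be computed in time $O(m + \ell)$, where $\ell = \sum_{e \in N} |C_e|$.
\end{corollary}

\begin{proof}
  Root $T$ and record parents and depths.  Each $C_e$ can then be listed in time $O(|C_e|)$ by climbing from the ends of $e$, always moving the deeper one.  Processing $N$ in a fixed order produces the signatures as sorted lists of total length at most $\ell$, and sorting these lists gives $R$.  Depths and nearest common ancestors give any distance in constant time, so no table is needed.  There are at most $\sum_{t \in R} |S(t)| \leq \ell$ discards.

  Each $D_t$ can be listed by climbing along the two paths of Lemma~\ref{lem:standard}(b), in time $O(|D_t|)$.  To bound the sum of these lengths, join $e_t$ to $f_t$ for each $t \in R$.  This defines a graph $H$ on the vertex set $N$, which is simple because the sets $Q_t$ are distinct.  We claim that any $k \geq 1$ vertices of $H$ span at most $4k$ edges.  Mark the ends of the corresponding $k$ edges of $G$, and take the smallest subtree of $T$ containing the marked vertices.  It has at most $2k$ marked vertices, which include its leaves, and so fewer than $2k$ vertices of degree at least three.  These two kinds of vertices divide it into fewer than $4k$ paths, and all edges of one such path lie on the same ones among our $k$ fundamental cycles.  If $e_t$ and $f_t$ are both among the $k$ chosen edges, then $t$ lies on one of these paths, and $Q_t$ is the intersection of those of the $k$ cycles that contain $t$.  So the path determines $Q_t$, and hence $t \in R$, which proves the claim.

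  Every nonempty subgraph of $H$ thus has a vertex of degree at most $8$.  For an edge $e_t f_t$ of $H$, call the longer of the two cycles its \emph{long end}, breaking ties arbitrarily.  Deleting vertices of degree at most $8$ one at a time shows that the lengths of the other ends sum to at most $8\ell$.  So in time $O(\ell)$ we can record every $D_t$ as a pointer to its long end together with the list of edges in which it differs from that cycle.  This is the form in which the bound $O(m+\ell)$ holds; writing every cycle out in full takes time $O\big(m + \sum_{C \in \basis} |C|\big)$.
\end{proof}

For an Abelian group $A$, let $\linhull_A(\cycles(G))$ be the subgroup of $A^E$ formed by the sums $\sum_C a_C \chi_C$ with $a_C \in A$.  When $G$ is 3-edge-connected we have $|R| = n-1$, and the next statement is \cite[Thm.~5]{ACDG}.

\begin{corollary}
  For every connected graph $G$, we have $\linhull_A(\cycles(G)) \simeq A^{m-n+1} \oplus (2A)^{|R|}$.
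\end{corollary}

\begin{proof}
  The sets $K_t = \set{x \in E}{S(x) = S(t)}$ for $t \in R$ are disjoint subsets of $T$ whose indicator vectors generate $W$.  By Proposition~\ref{prop:basis}, the linear hull consists of the sums $\sum_{e \in N} a_e \chi_{C_e} + \sum_{t \in R} b_t \chi_{K_t}$ with $a_e \in A$ and $b_t \in 2A$.  The coordinates in $N$ determine the $a_e$, and those in $R$ then determine the $b_t$.
\end{proof}

Finally, the argument also proves the theorem of \cite{FHLL} mentioned in the introduction.  We use the standard facts that a binary matroid is represented by an identity matrix followed by its fundamental circuit matrix, and that a symmetric difference of its circuits is a disjoint union of circuits \cite{Oxley}.

\begin{corollary}
  Let $M$ be a binary matroid with no minor isomorphic to the dual Fano matroid $F_7^*$, and let $T$ be a base of $M$.  Then Proposition~\ref{prop:basis} holds for the lattice generated by the circuits of $M$.
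\end{corollary}

\begin{proof}
  The graph entered the proof of Proposition~\ref{prop:basis} only through Lemma~\ref{lem:standard}(a), the fact that $D_t$ is a cycle, and Lemma~\ref{lem:three-cycles}.  The first holds in $M$ because $T$ contains no circuit.  For the second, let $e, f \in S(t)$ be distinct.  The set $C_e \symdiff C_f$ contains a circuit, which by the first fact is $C_e$, $C_f$ or $C_e \symdiff C_f$, and only the last of these avoids $t$.  If Lemma~\ref{lem:three-cycles} failed, the elements $t, x_1, x_2, x_3$ of its proof would index a submatrix $X$ of the fundamental circuit matrix with rows $111$, $011$, $101$, $110$.  Contracting the other elements of $T$ and deleting the other elements of $N$ would leave the matroid represented by $[\, I_4 \mid X \,]$, which is $F_7^*$.
\end{proof}

\end{document}
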